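\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Di}{Div}
\newcommand{\pa}{\partial}
\newcommand{\dt}{\frac{d}{dt}}
\newcommand{\ls}{\lesssim}
\newcommand{\T}{\mathbf{T}^2}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\BK}{\mathbf{K}}
\newcommand{\BM}{\mathbf{M}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BS}{\mathbf{S}}
\newcommand{\BU}{\mathbf{U}}
\newcommand{\BV}{\mathbf{V}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
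\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Compressible fluid model of Korteweg type]
{Compressible fluid model of Korteweg type with square-root viscosity: global regularity for large data in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global regularity, with no smallness or symmetry assumption, for two-dimensional periodic flows of a compressible fluid of Korteweg type whose shear viscosity is proportional to $\rho^{1/2}$ and whose bulk viscosity vanishes. The capillary coefficient may be any positive constant, or more generally $\ka_*\rho^\beta$ with $-2\le\beta\le0$. The pressure may be any power law and need not be monotone. For pressures of Chaplygin type we prove global regularity without capillarity as well, that is, for the compressible Navier--Stokes equations with degenerate viscosity.
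\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem}
Let $\T=\BR^2/\mathbf{Z}^2$. We ask whether solutions of the following system stay smooth for all time when the data are large:
\begin{equation}\label{nsk}
\left\{\begin{aligned}
\pa_t\rho+\di(\rho\Bu)&=0 &&\text{in $\T$, $t>0$,}\\
\rho(\pa_t\Bu+\Bu\cdot\nabla\Bu)&=\Di(\BS+\BK-P(\rho)\BI) &&\text{in $\T$, $t>0$,}\\
(\rho,\Bu)|_{t=0}&=(\rho_0,\Bu_0) &&\text{in $\T$.}
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$ and the velocity $\Bu$, and $P$ is the pressure. The viscous stress and the Korteweg stress of Dunn and Serrin \cite{DS85} are
\begin{align*}
\BS&=\mu(\rho)\BD(\Bu)+(\nu(\rho)-\mu(\rho))\di\Bu\,\BI,\qquad
\BD(\Bu)=(\pa_iu_j+\pa_ju_i)_{i,j},\\
\BK&=\Big(\rho\ka(\rho)\De\rho+\frac{\ka(\rho)+\rho\ka'(\rho)}{2}|\nabla\rho|^2\Big)\BI-\ka(\rho)\nabla\rho\otimes\nabla\rho .
\end{align*}
In two dimensions $\nu$ is the bulk viscosity. Our coefficients are
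\begin{equation}\label{coef}
\mu(\rho)=\mu_*\rho^{1/2},\quad \nu(\rho)=0,\quad \ka(\rho)=\ka_*\rho^\beta
\qquad(\mu_*>0,\ \ka_*\ge0,\ -2\le\beta\le0).
\end{equation}
The case $\beta=0$ is the classical one, with $\Di\BK=\ka_*\rho\nabla\De\rho$, and $\beta=-1$ corresponds to quantum fluids. The viscosity law is the one that kinetic theory formally gives for an isentropic gas of hard disks. For such a gas the bulk viscosity vanishes, the shear viscosity is proportional to the square root of the temperature, and the temperature is proportional to $\rho$ (see \cite{LXY98} for this reduction).

We review what is known, beginning with constant $\ka$. Global strong solutions near equilibrium are due to Hattori and Li \cite{HL96} and, in critical spaces, to Danchin and Desjardins \cite{DD01}. Kotschote \cite{Ko08} solved the problem with the non-slip condition locally in time, and Saito \cite{Sa17} developed the linear theory for the free boundary condition. For large data and $\mu=\rho$, global weak solutions were obtained by Bresch, Desjardins and Lin \cite{BDL03} and by Antonelli and Spirito \cite{AS22}. In two dimensions the energy is invariant under the parabolic scaling, as it is for incompressible flow, so one may hope for global regularity. The obstacle is that the energy bounds $\rho$ neither from above nor from below; see \cite{DD01,Ha08,Ha11}.

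Large strong solutions in dimensions two and three have recently been found when $\ka$ is proportional to $\mu'(\rho)^2/\rho$. An effective velocity then removes the third order term from \eqref{nsk}. Huang, Meng and Zhang \cite{HMZ26} and Huang, Gu and Lei \cite{HGL26} treated $\mu=\nu=\rho$, $\ka=1/\rho$. Gu, Huang, Meng and Zhou \cite{GHMZ26} treated
\[
\mu=\mu_*\rho^\alpha,\qquad \nu=(2\alpha-1)\mu,\qquad \ka=\varepsilon^2\alpha^2\rho^{2\alpha-3},
\]
where $\varepsilon\le\mu_*$ is close to $\mu_*$ and, in two dimensions, $(\sqrt5-1)/2<\alpha<1$; see also \cite{HLZ26}. They single out the endpoint $\alpha=1/2$ as especially difficult. None of these results allows constant $\ka$.

For $\ka=0$, Vaigant and Kazhikhov \cite{VK95} proved global regularity in two dimensions for constant shear viscosity and a bulk viscosity that grows with $\rho$. For degenerate viscosities $\mu=\rho^\alpha$, large smooth solutions are known under radial symmetry, and the problem without symmetry is listed as open in \cite{GHMZ26}.

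\subsection{Main results}
We write $\int$ for the integral over $\T$, $\|\cdot\|_q$ for the norm of $L_q=L_q(\T)$, and $H^m=W_2^m(\T)$. A pair $(\rho,\Bu)$ is called \emph{smooth} if it is of class $C^\infty$ and $\rho>0$. We set $p(\rho)=\rho P'(\rho)$ and always assume that, for some $L\ge1$,
\begin{equation}\label{press}
P\in C^\infty(0,\infty),\qquad -L\rho^{1/2}\le p(\rho)\le L(\rho^L+\rho^{-L}).
\end{equation}
This covers $P=\rho^\gamma$ for every $\gamma>0$. It also covers every smooth modification of such a law on a compact subset of $(0,\infty)$, and so allows the non-monotone pressures used to model phase transitions. The size of the data is measured by
\[
M_0=\|\log\rho_0\|_{H^1}+\|\sqrt{\ka(\rho_0)}\nabla\rho_0\|_2+\|\sqrt{\rho_0}\,\Bu_0\|_2 .
\]

\begin{theo}[Case $\ka_*>0$]\label{theo1}
Assume \eqref{coef} with $\ka_*>0$, and \eqref{press}.
\begin{enumerate}[$(1)$]
\item For all smooth data, \eqref{nsk} has a unique smooth solution on $\T\times[0,\infty)$.
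\item For all data with $M_0<\infty$, \eqref{nsk} has a solution that is smooth on $\T\times(0,\infty)$ and satisfies
\[
(\log\rho,\sqrt{\ka(\rho)}\nabla\rho,\sqrt\rho\,\Bu)\in C([0,\infty);H^1\times L_2\times L_2).
\]
\item Suppose that $P'\ge0$, and let $\bar\rho=\int\rho_0$, $\bar\Bu=\bar\rho^{-1}\int\rho_0\Bu_0$. For every $m\in\mathbf N$ and $\tau>0$ these solutions satisfy
\[
\|\log(\rho(t)/\bar\rho)\|_{C^m}+\|\Bu(t)-\bar\Bu\|_{C^m}\le Ce^{-ct}\qquad(t\ge\tau),
\]
where $C,c>0$ depend only on $m$, $\tau$, the coefficients, $P$, and an upper bound for $M_0$.
\end{enumerate}
\end{theo}

\begin{theo}[Case $\ka_*=0$]\label{theo2}
Assume \eqref{coef} with $\ka_*=0$, and \eqref{press}. Suppose that, for some $k\ge1/2$,
\begin{equation}\label{chap}
|p(\rho)|\le L(1+\rho^{-k})\quad(\rho>0),\qquad p(\rho)\ge L^{-1}\rho^{-k}\quad(0<\rho\le L^{-1}).
\end{equation}
Then, for all smooth data, \eqref{nsk} has a unique smooth solution on $\T\times[0,\infty)$.
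\end{theo}

\begin{rema}
\begin{enumerate}[(1)]
\item Theorem \ref{theo1} requires no relation between $\mu_*$ and $\ka_*$. In its second part both $\rho_0$ and $1/\rho_0$ may be unbounded.
\item Condition \eqref{chap} holds for the Chaplygin gas $P=-1/\rho$. It does not restrict $P$ on any compact subset of $(0,\infty)$. By modifying $P$ outside such a set we see that, for $\ka_*=0$ and any smooth pressure, a smooth solution continues as long as $\log\rho$ stays bounded.
\item We do not prove global regularity for $\ka_*=0$ and $P=\rho^\gamma$, nor uniqueness in Theorem \ref{theo1} (2). Constant viscosities and domains with boundary are not treated.
\end{enumerate}
\end{rema}

The proofs rest on three facts.

First, for the viscosities \eqref{coef} the entropy of Bresch and Desjardins \cite{BD04,BDL03} bounds $\nabla\log\rho$ in $L_2$. All powers of $\rho$ are then Muckenhoupt weights, so singular integrals can be estimated without pointwise bounds on $\rho$. The link between $\nabla\log\rho\in L_2$ and Muckenhoupt weights was noted by Haspot \cite{Ha08}.

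Second, $\BS$ is trace-free, so it is recovered from $\Di\BS$ by an operator with constant coefficients.

Third, although the system is dispersive where $\rho^2\ka(\rho)$ is large and close to the Navier--Stokes system where it is small, estimates for the two regimes can be joined. With suitable weights all error terms reduce to one cubic integral, which is controlled as in the theory of incompressible plane flow.

Section \ref{sec:tec} contains the weighted inequalities and the local theory. Section \ref{sec:ent} derives the bounds that follow from energy and entropy. Section \ref{sec:der} proves the main a priori estimate, which is uniform in $\ka_*\ge0$. Theorems \ref{theo1} and \ref{theo2} are deduced in Sections \ref{sec:p1} and \ref{sec:p2}.

\section{Technical lemmas}\label{sec:tec}

Rescaling $t$ and $\Bu$, we may take $\mu_*=1$. From now on
\[
\te=\log\rho,\qquad \mu=\rho^{1/2},\qquad a=\ka_*\rho^{\beta+2},\qquad \Theta=|\nabla^2\te|+|\nabla\te|^2 .
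\]
Let $\si=\si(\te)$ be a primitive of $\sqrt a$ with respect to $\te$, and put
\[
\Bb=\nabla\si=\sqrt a\,\nabla\te,\qquad z=\De\si,\qquad \BD^\circ(\Bu)=\BD(\Bu)-\di\Bu\,\BI .
\]
Then
\begin{equation}\label{SK}
\BS=\mu\BD^\circ(\Bu),\qquad \BK=\big(\sqrt a\,z+\tfrac12|\Bb|^2\big)\BI-\Bb\otimes\Bb,\qquad \Di\BK=\rho\nabla(\sqrt a\,z/\rho).
\end{equation}
We write $f\ls g$ or $f=O(g)$ for $|f|\le Cg$, and $f\approx g$ for $f\ls g\ls f$.

\subsection{Weighted inequalities}
In this subsection $\te$ is any smooth function with $\|\te\|_{H^1}\le A$. An \emph{admissible weight} is a function $w=e^{\phi(\te)}$ with $\phi\in C^1(\BR)$ and $|\phi'|\le A$. Products and real powers of admissible weights are admissible, with a larger $A$. A \emph{singular integral} is a Fourier multiplier on $\T$ whose symbol is smooth and homogeneous of degree zero away from the origin, and vanishes at the origin.

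We have $\Di\BD^\circ(\Bv)=\De\Bv$. Moreover, a symmetric trace-free matrix field with zero divergence solves the Cauchy--Riemann equations and is therefore constant. Hence every symmetric trace-free field $\BV$ satisfies
\begin{equation}\label{inv}
\BV=\int\BV+\CR\Di\BV,\qquad \CR\Bf=\BD^\circ(\De^{-1}\Bf).
\end{equation}
Both $\CR\Di$ and $\nabla\CR$ are singular integrals.

\begin{lemm}\label{lemm:w}
Let $1<q<\infty$ and let $w,w_0,w_1$ be admissible weights. The following inequalities hold with constants that depend on $\te$ and on the weights only through $A$.
\begin{enumerate}[$(1)$]
\item $\int e^{s\te}\ls1$ for each $s\in\BR$.
\item $\|wRf\|_q\ls\|wf\|_q$ for each singular integral $R$. In particular,
\[
\|w\nabla^2f\|_q\ls\|w\De f\|_q,\qquad \|w\nabla\Bv\|_q\ls\|w\BD^\circ(\Bv)\|_q .
\]
\item $\|w(f-\int f)\|_q\ls\|w\nabla f\|_q$.
\item For $j=1,2,4$,
\[
\int w_0^2w_1^j|f|^{2+j}\ls\|w_0f\|_2^2\big(\|w_1\nabla f\|_2+\|w_1f\|_2\big)^j .
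\]
The term $\|w_1f\|_2$ may be dropped if $\int f=0$.
\item If $F'(\te)$ is an admissible weight and $q\in\{2,3\}$, then
\[
\|wF'(\te)\Theta\|_q\ls\|w\nabla^2(F(\te))\|_q .
\]
\end{enumerate}
\end{lemm}

\begin{proof}
Extend all functions periodically, and let $\langle\cdot\rangle_Q$ be the mean over a square $Q$. Trudinger's inequality \cite{Tr67} is scale invariant and gives
\[
\big\langle\exp(s|\te-\langle\te\rangle_Q|)\big\rangle_Q\le C\exp(Cs^2\|\nabla\te\|_2^2)
\]
if $Q$ has side at most $1$. This proves (1). It also shows that
\begin{equation}\label{Ap}
\langle w^s\rangle_Q^{1/s}\langle w^{-s}\rangle_Q^{1/s}\le C_{s,A}\qquad(s>0).
\end{equation}
By periodicity \eqref{Ap} extends to all squares. Thus $w^q$ lies in the Muckenhoupt class $A_q$, with a constant controlled by $A$.

Calder\'on--Zygmund operators and the maximal operator are bounded on $L_q$ with an $A_q$ weight \cite{CF74}. Near the origin the kernel of $R$ differs from the corresponding kernel on $\BR^2$ by a smooth function, so (2) follows. Next,
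\[
\Big|f(x)-\int f\Big|\ls\int_{|x-y|<1}\frac{|\nabla f(y)|}{|x-y|}\,dy .
\]
The right side is dominated by the maximal function of $\nabla f$, which gives (3).

Let $1<r<2$ and $1/r^*=1/r-1/2$. By \cite{MW74}, the Riesz potential satisfies $\|wI_1h\|_{L_{r^*}(\BR^2)}\ls\|wh\|_{L_r(\BR^2)}$ whenever $\langle w^{r^*}\rangle_Q^{1/r^*}\langle w^{-r'}\rangle_Q^{1/r'}$ is bounded. This condition follows from \eqref{Ap}. Hence
\begin{equation}\label{sob}
\|wf\|_{r^*}\ls\|w(|\nabla f|+|f|)\|_r .
\end{equation}
Apply \eqref{sob} to $|f|^{3/2}$ with $w=w_0^{1/2}w_1$ and $r=4/3$. By H\"older's inequality,
\[
\big\|w_0^{1/2}w_1|f|^{3/2}\big\|_4\ls\|w_0f\|_2^{1/2}\,\|w_1(|\nabla f|+|f|)\|_2 .
\]
This is (4) for $j=4$. Interpolation with the trivial case $j=0$ gives $j=1,2$. The last claim in (4) follows from (3).

For (5), let $h=F'(\te)$ and $f=\nabla(F(\te))=h\nabla\te$. Then $h\Theta\ls|\nabla f|+h^{-1}|f|^2$. We also have
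\[
\|wh^{-1}|f|^2\|_q\ls\|h^{-1}f\|_2\|w\nabla f\|_q\le A\|w\nabla f\|_q .
\]
For $q=2$ this is (4). For $q=3$ it follows from (3) and from \eqref{sob} applied to $|f|^2$ with $r=6/5$.
\end{proof}

\subsection{Local solutions}

\begin{lemm}\label{lemm:loc}
For smooth data, \eqref{nsk} has a unique smooth solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then some $C^m$ norm of $(\te,\Bu)(t)$ is unbounded as $t\to T_*$.
\end{lemm}

\begin{proof}
For $\ka_*=0$ this is the classical local theory of symmetric hyperbolic-parabolic systems \cite{VH72}. For $\ka_*>0$ we treat $\si$, $\Bb$, $\Bu$ as independent unknowns in
\begin{equation}\label{aug}
\left\{\begin{aligned}
\pa_t\si&=\De\si-\di\Bb-(\Bu\cdot\Bb+\sqrt a\di\Bu),\\
\pa_t\Bb&=\De\Bb-\nabla\di\Bb-\nabla(\Bu\cdot\Bb+\sqrt a\di\Bu),\\
\pa_t\Bu&=\rho^{-1}\Di\BS+\nabla(\rho^{-1}\sqrt a\di\Bb)-\rho^{-1}\nabla P-\Bu\cdot\nabla\Bu,
\end{aligned}\right.
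\end{equation}
where $\rho$ and $a$ are regarded as functions of $\si$. The difference $\Bb-\nabla\si$ solves the heat equation. So \eqref{aug} is equivalent to \eqref{nsk} if $\Bb=\nabla\si$ initially.

The eigenvalues of the principal symbol are $-|\xi|^2$ (twice), $-|\xi|^2/\mu$, and the roots of
\[
\lambda^2+\mu^{-1}|\xi|^2\lambda+\rho^{-1}a|\xi|^4=0;
\]
compare \cite[Section 2]{Sa17}. All have negative real part for $\xi\ne0$. Thus \eqref{aug} is a quasilinear second order system that is parabolic in the sense of Petrovskii. On the torus such a system has a unique local smooth solution for smooth data, and the solution persists while it stays in a compact part of the state space with bounded derivatives \cite[Chapter 15]{Ta11}.
\end{proof}

\section{Energy and entropy}\label{sec:ent}

In Sections \ref{sec:ent} and \ref{sec:der}, $(\rho,\Bu)$ is a smooth solution on $[0,T)$ with $T<\infty$, and $\ka_*\ge0$. Constants depend only on $\beta$, $P$, and upper bounds for $M_0$ and $T$. If $P'\ge0$, they do not depend on $T$. A dot denotes the material derivative $\pa_t+\Bu\cdot\nabla$. We often use
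\[
\dot\te=-\di\Bu,\qquad \dt\int f=\int(\dot f+f\di\Bu),\qquad (\pa_if)^{\textstyle\cdot}=\pa_i\dot f-\pa_i\Bu\cdot\nabla f .
\]

\begin{prop}\label{prop:ent}
Let $\CD=\int(\mu|\nabla\Bu|^2+\mu^{-1}a\Theta^2)$ and $p_+=\max(p,0)$. Then
\[
\sup_{0\le t<T}\big(\|\te\|_{H^1}+\|\Bb\|_2+\|\sqrt\rho\,\Bu\|_2\big)+\int_0^T\Big(\CD+\int\frac{p_+}{\mu}|\nabla\te|^2\Big)dt\ls1 .
\]
\end{prop}

\begin{proof}
{\bf Step 1.} Define $W$ by $W''=P'/\rho$ and $W(\bar\rho)=W'(\bar\rho)=0$, where $\bar\rho=\int\rho_0$. By \eqref{press} the function $W-4L\rho^{1/2}$ is convex, so $W\ge-C(1+\rho)$. Put $\pi=\sqrt a\,z/\rho$. The continuity equation gives
\[
\int\rho\Bu\cdot\nabla(\pi-W')=-\dt\int\Big(\frac12|\Bb|^2+W\Big).
\]
Hence, by \eqref{SK},
\begin{equation}\label{E}
\dt\int\Big(\frac{\rho|\Bu|^2+|\Bb|^2}{2}+W\Big)+\frac12\int\mu|\BD^\circ(\Bu)|^2=0 .
\end{equation}

Following \cite{BD04}, let $\Bv=\Bu+2\rho^{-1}\nabla\mu$. For our viscosity,
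\begin{equation}\label{v}
\sqrt\rho\,\Bv=\sqrt\rho\,\Bu+\nabla\te .
\end{equation}
Differentiating $\pa_t\mu+\di(\mu\Bu)=\frac12\mu\di\Bu$, and summing over $j$, we find
\[
\rho\,(2\rho^{-1}\pa_i\mu)^{\textstyle\cdot}=-2\pa_j(\mu\pa_iu_j)+\pa_i(\mu\di\Bu).
\]
Therefore $\rho\dot v_i=\pa_j(\mu(\pa_ju_i-\pa_iu_j))+\rho\pa_i(\pi-W')$. Since $\Bv-\Bu$ is a gradient, testing with $\Bv$ yields
\begin{equation}\label{BD}
\dt\int\Big(\frac{\rho|\Bv|^2+|\Bb|^2}{2}+W\Big)+\int\mu(\pa_1u_2-\pa_2u_1)^2+2\int\pi\De\mu+\int\frac p\mu|\nabla\te|^2=0 .
\end{equation}

{\bf Step 2.} We show that $\int\pi\De\mu\ge0$, using integrations by parts familiar from thin film equations \cite{DGG98}. Let $s=2\beta+1\in[-3,1]$ and
\[
I_1=\int\mu^s(\De\mu)^2,\qquad I_2=\int\mu^{s-1}|\nabla\mu|^2\De\mu,\qquad I_3=\int\mu^{s-2}|\nabla\mu|^4 .
\]
From $\pi=\ka\De\rho+\frac12\ka'|\nabla\rho|^2$ and $\rho=\mu^2$ we get
\[
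\int\pi\De\mu=2\ka_*I,\qquad I=I_1+\frac{s+1}2I_2 .
\]
Let $I_4=\int\mu^{s-1}\nabla^2\mu\,\nabla\mu\cdot\nabla\mu$. Integrating the divergences of $\mu^{s-1}|\nabla\mu|^2\nabla\mu$ and $\mu^s(\De\mu\nabla\mu-\nabla^2\mu\nabla\mu)$ gives
\[
I_2+2I_4+(s-1)I_3=0,\qquad \int\mu^s|\nabla^2\mu|^2=I_1+s(I_2-I_4).
\]
For $r\in\BR$ let $\BM_r=\nabla^2\mu+r\mu^{-1}\nabla\mu\otimes\nabla\mu$, and let $\BM_r^\circ$ be its trace-free part. Then
\begin{align*}
\int\mu^s|\BM_r|^2&=I_1+\Big(\frac{3s}2-r\Big)I_2+\Big((s-1)\Big(\frac s2-r\Big)+r^2\Big)I_3,\\
2\int\mu^s|\BM_r^\circ|^2&=I_1+(3s-4r)I_2+\big((s-1)(s-2r)+r^2\big)I_3 .
\end{align*}
If $0\le s\le1$, the first identity with $r=s-1$ shows that $I_1+\frac{s+2}2I_2\ge0$. Thus
\begin{equation}\label{I1}
I\ge\frac{I_1}{s+2}.
\end{equation}
If $-3\le s\le0$, we take $r=(5s-1)/8$ in the second identity and obtain
\begin{equation}\label{I2}
I=2\int\mu^s|\BM_r^\circ|^2+\frac{(s+3)(5-9s)}{64}I_3\ge2\int\mu^s|\BM_r^\circ|^2 .
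\end{equation}

{\bf Step 3.} Add \eqref{E} and \eqref{BD}. By \eqref{v}, the bound $p/\mu\ge-L$, conservation of mass and Gronwall's inequality, $\|\nabla\te\|_2$, $\|\Bb\|_2$ and $\|\sqrt\rho\,\Bu\|_2$ are bounded. So are the time integrals of the nonnegative terms in \eqref{E} and \eqref{BD}, with $p$ replaced by $p_+$. Gronwall's inequality is not needed if $P'\ge0$.

The inequalities of Jensen and Trudinger give $\exp(\int\te)\le\bar\rho\ls\exp(\int\te)$. Hence $\|\te\|_{H^1}\ls1$, and Lemma \ref{lemm:w} applies uniformly in time.

By Lemma \ref{lemm:w} (2), $\int\mu|\nabla\Bu|^2\ls\int\mu|\BD^\circ(\Bu)|^2$. By Lemma \ref{lemm:w} (2) and (5), $\int\mu^{s+2}\Theta^2\ls I$. Here we use $F(\te)=\mu$ in the case \eqref{I1}. In the case \eqref{I2} we use $F'(\te)=\mu^{r+1}/2$, for which $\nabla^2(F(\te))=\mu^r\BM_r$. Since $\ka_*\mu^{s+2}=a/\mu$, we have
\begin{equation}\label{coer}
\CD\ls\int\mu|\BD^\circ(\Bu)|^2+\int\pi\De\mu ,
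\end{equation}
and the proposition follows.
\end{proof}

\section{Estimates of derivatives}\label{sec:der}

We introduce the weights
\[
\om=\frac1{1+a},\qquad g=\frac{a}{\mu(1+a)},\qquad\text{so that}\quad \mu g=a\om=1-\om\le\min(1,a).
\]
Up to constant factors, $g$ is the smallest diffusion rate of the linearized Korteweg system. For $\ka_*>0$, every product $w$ of powers of $\mu$, $a$, $\om$, $g$ is admissible, with $A$ independent of $\ka_*$, and
\[
|\nabla w|\ls w|\nabla\te|,\qquad |\dot w|\ls w|\nabla\Bu| .
\]
For $\ka_*=0$ we have $\om=1$, while $a$, $g$, $\Bb$, $z$ vanish. Set
\begin{gather*}
X_1=\int\mu|\nabla\Bu|^2,\qquad X_2=\int gz^2,\qquad X=1+X_1+X_2,\\
Z_1=\int\mu g|\nabla^2\Bu|^2,\qquad Z_2=\int g^2|\nabla z|^2,\qquad Z_3=\int\om^2\rho|\dot\Bu|^2,
\end{gather*}
and $Z=Z_1+Z_2+Z_3$. Since $|z|\ls\sqrt a\,\Theta$ and $g\le1/\mu$, we have $X\ls1+\CD$. The goal of this section is the following estimate.

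\begin{prop}\label{prop:main}
There is a function $Y(t)\approx X(t)$ such that
\begin{equation}\label{main}
\dt Y+cZ\le C(1+\CD)Y .
\end{equation}
Consequently, for $0<t<T$,
\begin{equation}\label{smooth}
X(t)+\int_t^{\min(t+1,T)}Z\,ds\ls1+\frac1t .
\end{equation}
\end{prop}

All error terms will be bounded by
\[
\CN=\int\mu\La^3,\qquad \La=|\nabla\Bu|+\Ga+\Pi,
\]
where
\[
\Ga=g\big(\sqrt{1+a}\,\Theta+|\Bb|^2\big),\qquad \Pi=\frac{|P|+|p|}{\mu}.
\]
The identity $a=\mu g(1+a)$ gives $|\Bb|^2=\mu g(|\nabla\te|^2+|\Bb|^2)$, and hence the pointwise bounds
\begin{equation}\label{pt}
g\Theta\le\Ga,\qquad |\Bb|^2\le\mu\Ga,\qquad gz^2\ls ga\Theta^2\le\mu\Ga^2,\qquad \om|\BK|\ls\om a\Theta\le\mu\Ga .
\end{equation}
These imply
\begin{equation}\label{err}
(\mu g\Theta+|\Bb|^2)|\nabla\Bu|^2+ga\Theta^2|\nabla\Bu|+\frac g\mu\big(|\Bb|^2z^2+p^2|\nabla\te|^2\big)\ls\mu\La^3 .
\end{equation}

\begin{lemm}\label{lemm:Ga}
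We have
\[
\int\mu(\Ga+\Pi)^2\ls1+X_2,\qquad \int\mu(\Ga+\Pi)^3\ls X^2+(\CD XZ_2)^{1/2}.
\]
\end{lemm}

\begin{proof}
The integrals of $\mu\Pi^2$ and $\mu\Pi^3$ are bounded by \eqref{press} and Lemma \ref{lemm:w} (1). So we may assume $\ka_*>0$. Lemma \ref{lemm:w} (2), (4), (5) and $\|\Bb\|_2\ls1$ give
\begin{equation}\label{X2}
\int ga\Theta^2+\int g|\Bb|^4\ls X_2,\qquad \int g^2|\Bb|^6\ls X_2^2,\qquad \int g^3z^4\ls X_2Z_2 .
\end{equation}
Here $(w_0,w_1)=(1,\sqrt g)$ for $\Bb$ and $(w_0,w_1)=(\sqrt g,g)$ for $z$. Now
\[
\mu\Ga^2\ls ga\Theta^2+g|\Bb|^4,\qquad \mu\Ga^3\ls g^2a\sqrt{1+a}\,\Theta^3+g^2|\Bb|^6 .
\]
Only the term with $\Theta^3$ remains. Lemma \ref{lemm:w} (2), (5) with $q=3$ and $F=\si$ yield
\begin{align*}
\int g^2a\sqrt{1+a}\,\Theta^3&\ls\int g^2\sqrt{\frac{1+a}a}\,|z|^3\ls\int g^2\sqrt{1+a}\,\Theta z^2\\
&\le\Big(\int g(1+a)\Theta^2\Big)^{1/2}\Big(\int g^3z^4\Big)^{1/2}\ls(\CD X_2Z_2)^{1/2}.\qedhere
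\end{align*}
\end{proof}

\subsection{Differential inequalities}
The first inequality uses the skew structure of the capillary coupling, together with a cross term of the kind used by Matsumura and Nishida \cite{MN80}.

\begin{lemm}\label{lemm:Y1}
There is a function $Y_1(t)\approx\int g(\rho|\nabla\Bu|^2+z^2)$ such that
\[
\dt Y_1+c(Z_1+Z_2)\le C\CN .
\]
\end{lemm}

\begin{proof}
We may assume $\ka_*>0$. By \eqref{SK}, and by applying $\De$ to $\dot\si=-\sqrt a\di\Bu$, we obtain
\begin{alignat}{2}
\rho\dot\Bu&=\mu\De\Bu+\sqrt a\,\nabla z+\BQ,&\qquad |\BQ|&\ls\mu|\nabla\te||\nabla\Bu|+|\Bb||z|+|p||\nabla\te|,\label{equ}\\
\dot z&=-\sqrt a\,\De\di\Bu+R,& |R|&\ls|\Bb||\nabla^2\Bu|+\sqrt a\,\Theta|\nabla\Bu| .\label{eqz}
\end{alignat}
By \eqref{err}, $\int(g/\mu)|\BQ|^2\ls\CN$. We also use $\rho g\le\mu$ and $g^2/a\le g/\mu$. Put
\[
\mathcal E=\CN+\CN^{1/2}(Z_1+Z_2)^{1/2}.
\]

{\bf Step 1.} Let $J_1=\int g(\rho|\nabla\Bu|^2+z^2)$. Integrating by parts,
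\begin{align*}
\frac12\dt\int\rho g|\nabla\Bu|^2&=\int\rho g\,\nabla\Bu:\nabla\dot\Bu+O(\CN)\\
&=-\int(g\De\Bu+\mathbf e_1)\cdot(\mu\De\Bu+\sqrt a\,\nabla z+\BQ)+O(\CN),
\end{align*}
where $|\mathbf e_1|\ls g|\nabla\te||\nabla\Bu|$. By \eqref{err},
\[
\int\Big(\frac\mu g+\frac a{g^2}\Big)|\mathbf e_1|^2\ls\CN .
\]
So every term that contains $\mathbf e_1$ or $\BQ$ is $O(\mathcal E)$. Two integrations by parts give
\[
\int\mu g|\De\Bu|^2=Z_1+O\Big(\int\mu g|\nabla\te||\nabla\Bu||\nabla^2\Bu|\Big)=Z_1+O(\mathcal E).
\]
Next, \eqref{err} shows that $\int g|\Bb||z||\nabla^2\Bu|\ls(\CN Z_1)^{1/2}$. Hence \eqref{eqz} and \eqref{err} give
\[
\frac12\dt\int gz^2=-\int g\sqrt a\,z\,\De\di\Bu+O(\mathcal E).
\]
The two coupling terms add up to
\[
-\int g\sqrt a\,\di(z\De\Bu)=\int z\,\De\Bu\cdot\nabla(g\sqrt a)=O\Big(\int g|\Bb||z||\nabla^2\Bu|\Big).
\]
We conclude that
\begin{equation}\label{J1}
\dt J_1+2Z_1\le C\mathcal E .
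\end{equation}

{\bf Step 2.} Let $J_2=\int hz\di\Bu$, where $h=\rho g^2/\sqrt a$. Since $\sqrt\rho\,g/\sqrt a=\sqrt a/(1+a)\le1/2$, we have $|J_2|\le J_1$. Since $h|z|\ls\mu g\Theta$,
\[
\dt J_2=\int hz\di\dot\Bu+\int h\dot z\di\Bu+O(\CN).
\]
By \eqref{equ} the first integral equals
\[
-\int g^2(\nabla z+\mathbf e_2)\cdot\Big(\nabla z+\frac{\mu\De\Bu+\BQ}{\sqrt a}\Big),\qquad |\mathbf e_2|\ls|\nabla\te||z| .
\]
Here $g^2|\mathbf e_2|^2\ls(g/\mu)|\Bb|^2z^2$. Thus this integral is at most $-Z_2/2+C(Z_1+\CN)$. By \eqref{eqz} the second integral equals
\[
\int\nabla(\rho g^2\di\Bu)\cdot\nabla\di\Bu+\int hR\di\Bu .
\]
As $\rho g^2\le\mu g$, it is bounded by $C\int\mu g(|\nabla^2\Bu|^2+\Theta|\nabla\Bu|^2)\ls Z_1+\CN$. Hence
\begin{equation}\label{J2}
\dt J_2+\frac12Z_2\le C(Z_1+\CN).
\end{equation}
Take $Y_1=J_1+\delta J_2$ with a small constant $\delta>0$. The claim follows from \eqref{J1}, \eqref{J2} and Young's inequality.
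\end{proof}

Since $\rho g=\mu(1-\om)$, the function $Y_1$ loses control of $\mu|\nabla\Bu|^2$ where $a$ is small. There we test with the material acceleration, as in Hoff \cite{Ho95}. Let $\Si=\BS+\BK-P\BI$, so that $\rho\dot\Bu=\Di\Si$. By \eqref{pt}, $\om|\Si|\ls\mu\La$. Moreover $|\nabla\om|\ls\om(1-\om)|\nabla\te|=\om\mu g|\nabla\te|$. Therefore
\begin{equation}\label{comm}
\int\rho^{-1}|\Si|^2|\nabla\om|^2\ls\int\mu^2g^2\Theta\La^2\le\CN .
\end{equation}

\begin{lemm}\label{lemm:Y2}
The function $Y_2=\int\om^2(\frac12\BS+\BK-P\BI):\nabla\Bu$ satisfies
\[
\dt Y_2+\frac12Z_3\le C(Z_1+\CN).
\]
\end{lemm}

\begin{proof}
Testing the momentum equation with $\om^2\dot\Bu$ gives
\[
Z_3=-\int\om^2\Si:\nabla\dot\Bu-2\int\om\,\dot\Bu\cdot\Si\nabla\om .
\]
By \eqref{comm} the last term is at most $Z_3/2+C\CN$. We have $\nabla\dot\Bu=(\nabla\Bu)^{\textstyle\cdot}+O(|\nabla\Bu|^2)$ and $\dot P=-p\di\Bu$. Since $\BS:\nabla\Bu=\frac12\mu|\BD^\circ(\Bu)|^2$, we also have
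\[
\BS:(\nabla\Bu)^{\textstyle\cdot}=\tfrac12(\BS:\nabla\Bu)^{\textstyle\cdot}+O(\mu|\nabla\Bu|^3).
\]
It follows that
\[
-\int\om^2\Si:\nabla\dot\Bu=-\dt Y_2+\int\om^2\dot\BK:\nabla\Bu+O(\CN).
\]
From \eqref{SK}, \eqref{eqz} and $|\dot\Bb|\ls\sqrt a\,|\nabla^2\Bu|+|\Bb||\nabla\Bu|$ we get
\[
\dot\BK=-a\,\De\di\Bu\,\BI+O\big(a|\nabla\te||\nabla^2\Bu|+a\Theta|\nabla\Bu|\big).
\]
We integrate by parts once in the leading term and use $\om^2a\le\mu g$. This gives
\[
\int\om^2\dot\BK:\nabla\Bu\ls\int\mu g\big(|\nabla^2\Bu|^2+\Theta|\nabla\Bu|^2\big)\ls Z_1+\CN .\qedhere
\]
\end{proof}

\subsection{The cubic integral}
We apply \eqref{inv} to the trace-free field $\om\BS$. Since $\Di(\om\Si)=\om\rho\dot\Bu+\Si\nabla\om$, we have $\om\BS=\BV_1+\BV_2$, where
\begin{equation}\label{V}
\BV_1=\int\om\BS+\CR(\om\rho\dot\Bu+\Si\nabla\om),\qquad \BV_2=-\CR\Di\big(\om(\BK-P\BI)\big).
\end{equation}

\begin{lemm}\label{lemm:N}
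For every $\varepsilon>0$ we have $\CN\le\varepsilon Z+C_\varepsilon(1+\CD)X$.
\end{lemm}

\begin{proof}
By Lemma \ref{lemm:w} (2) and \eqref{pt},
\begin{equation}\label{V2}
\int\mu^{1-q}|\BV_2|^q\ls\int\mu(\Ga+\Pi)^q\qquad(q=2,3,4).
\end{equation}
With Lemma \ref{lemm:Ga} this gives $\int\mu^{-1}|\BV_1|^2\ls X$. By Lemma \ref{lemm:w} (2), \eqref{comm} and $\mu^2=\rho$,
\[
\|\mu^{-1}\nabla\BV_1\|_2^2\ls Z_3+\int\rho^{-1}|\Si|^2|\nabla\om|^2\ls Z_3+\CN .
\]
The mean of $\BV_1$ is $O(X_1^{1/2})$, so Lemma \ref{lemm:w} (1), (3) give $\|\mu^{-1}\BV_1\|_2^2\ls\|\mu^{-1}\nabla\BV_1\|_2^2+X$. Lemma \ref{lemm:w} (4) with $w_0=\mu^{-1/2}$ and $w_1=\mu^{-1}$ now yields
\begin{equation}\label{V1}
\int\mu^{-1-j}|\BV_1|^{2+j}\ls X\big(\|\mu^{-1}\nabla\BV_1\|_2^2+X\big)^{j/2}\qquad(j=1,2).
\end{equation}
By Lemma \ref{lemm:w} (2) with $q=3$ and $w=\om\mu^{1/3}$, and by \eqref{V2} and \eqref{V1},
\[
\int\om^3\mu|\nabla\Bu|^3\ls\int\mu^{-2}|\om\BS|^3\ls X(Z_3+\CN+X)^{1/2}+\int\mu(\Ga+\Pi)^3 .
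\]
On the other hand, Lemma \ref{lemm:w} (4) with $w_0=\sqrt\mu$ and $w_1=\sqrt{\mu g}$ gives
\[
\int\sqrt{1-\om}\;\mu|\nabla\Bu|^3\ls X_1Z_1^{1/2};
\]
this is trivial if $\ka_*=0$. Since $\om^3+\sqrt{1-\om}\ge1/8$, Lemma \ref{lemm:Ga} leads to
\[
\CN\ls X(Z+\CN+X)^{1/2}+X^2+(\CD XZ)^{1/2}.
\]
We conclude by Young's inequality and $1\le X\ls1+\CD$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By \eqref{pt} and Lemma \ref{lemm:Ga},
\[
Y_2=\frac14\int\om^2\mu|\BD^\circ(\Bu)|^2+O\big(X_1^{1/2}(1+X_2)^{1/2}\big).
\]
By Lemma \ref{lemm:w} (2) the first term is comparable to $\int\om^2\mu|\nabla\Bu|^2$. Also $Y_1\approx\int(1-\om)\mu|\nabla\Bu|^2+X_2$, and $\om^2+1-\om\ge3/4$. Hence $Y=Y_2+C_1(1+Y_1)$ is comparable to $X$ if $C_1$ is large.

Enlarging $C_1$, we obtain $\dt Y+cZ\le C\CN$ from Lemmas \ref{lemm:Y1} and \ref{lemm:Y2}. Lemma \ref{lemm:N} then gives \eqref{main}.

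Let $\tau=\min(t,1)$. Since $Y\ls1+\CD$ and $\int_0^T\CD\,dt\ls1$, there is $s\in(t-\tau,t)$ with $Y(s)\ls1/\tau$. Gronwall's inequality, started at time $s$, proves \eqref{smooth}.
\end{proof}

\section{Proof of Theorem \ref{theo1}}\label{sec:p1}

In this section constants may also depend on $\ka_*>0$.

\subsection{Smooth data}
We claim that a smooth solution on $[0,T)$ satisfies
\begin{equation}\label{Cm}
\|(\te,\Bu)(t)\|_{C^m}\le C_{m,\tau}\qquad(0<\tau\le t<T,\ m\in\mathbf N).
\end{equation}
By H\"older's inequality, Lemma \ref{lemm:w} (1) and \eqref{X2},
\[
\|\nabla\te\|_3\le\|(ga)^{-1/4}\|_{12}\Big(\int ga\Theta^2\Big)^{1/4}\ls X^{1/4}.
\]
Thus \eqref{smooth} bounds $\|\te(t)\|_\infty$ for $t\ge\tau/2$, and there all weights are comparable to $1$. By \eqref{smooth} again, $\BU=(\Bb,\Bu)$ is bounded in $L_\infty(H^1)\cap L_2(H^2)$ on subintervals of $[\tau/2,T)$ of length at most one. Moreover $\te$ is bounded in $L_\infty(H^2)$, and $\pa_t\te=-\Bu\cdot\nabla\te-\di\Bu$ is bounded in $L_\infty(L_2)$. So $\te$ is bounded in a space-time H\"older norm.

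The last two equations of \eqref{aug} therefore form a uniformly Petrovskii-parabolic system for $\BU$. Its principal coefficients are H\"older continuous, and the remaining terms are $O(|\BU|(1+|\nabla\BU|))$. We apply the interior $L_q$ and Schauder estimates for such systems \cite[Chapter VII]{LSU68}, moving the initial time forward slightly at each step.

In space-time, $\nabla\BU$ is bounded in $L_4$ and $\BU$ in $L_{12}$. The remaining terms are thus bounded in $L_3$, and $\BU$ is bounded in $W_3^{2,1}$. By parabolic embedding, $\BU$ is then bounded in $L_\infty$ and $\nabla\BU$ in $L_{12}$. Hence $\BU$ is bounded in $W_{12}^{2,1}$, and $\nabla\BU$ in a H\"older norm. Since $\nabla\si=\Bb$ and $\pa_t\si=-\Bu\cdot\Bb-\sqrt a\di\Bu$, repeated use of the Schauder estimates gives \eqref{Cm}.

Part (1) follows from \eqref{Cm} and Lemma \ref{lemm:loc}.

Suppose now that $P'\ge0$, so that \eqref{Cm} holds on $[\tau,\infty)$. Let
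\[
H=\int\Big(\frac\rho2|\Bu-\bar\Bu|^2+\frac\rho2|\Bv-\bar\Bu|^2+|\Bb|^2+2W\Big).
\]
Since $\int\rho\Bu=\int\rho\Bv=\bar\rho\bar\Bu$, the relations \eqref{E}, \eqref{BD} and \eqref{coer} give $\dt H+c\CD\le0$. For $t\ge\tau$, \eqref{Cm} and Poincar\'e's inequality give
\[
H\approx\|\Bu-\bar\Bu\|_2^2+\|\nabla\te\|_2^2\ls\CD .
\]
So $H$ decays exponentially. Interpolation with \eqref{Cm} proves (3) for smooth data.

\subsection{Rough data}
Let $M_0<\infty$, $\te_0=\log\rho_0$, and $G(\te)=\int_0^\te\sqrt{1+a}\,d\te'$. Then $G(\te_0)\in H^1$. Mollifying $G(\te_0)$ and $\sqrt{\rho_0}\,\Bu_0$, we obtain smooth data for which $(\te,\Bb,\sqrt\rho\,\Bu)$ converges to the given value in $H^1\times L_2\times L_2$. By Lemma \ref{lemm:w} (1) the initial values of $\int W$, of the mass and of the momentum converge too.

The constants in \eqref{Cm} depend on the data only through $M_0$. Hence a subsequence of the corresponding solutions converges, with all derivatives and locally uniformly, to a smooth solution on $\T\times(0,\infty)$. The limit satisfies the bounds of Proposition \ref{prop:ent}, and also (3) if $P'\ge0$.

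It remains to prove continuity at $t=0$. For the approximate solutions, $\rho\Bu$, $\rho\Bu\otimes\Bu$, $P$ and $\BS$ are bounded in $L_2(0,1;L_1)$. Because
\[
\sqrt a\,z=\di(\sqrt a\,\Bb)-\frac{\beta+2}2|\Bb|^2,
\]
the tensor $\BK$ is a sum of terms bounded in $L_\infty(0,1;L_1)$ and of first derivatives of such terms. So $\rho$ and $\rho\Bu$ are equicontinuous in time as distributions. Therefore the limit satisfies $(\rho,\rho\Bu)(t)\to(\rho_0,\rho_0\Bu_0)$ in the sense of distributions as $t\to0$.

Since $\te(t)$ is bounded in $H^1$, it tends to $\te_0$ weakly in $H^1$, and every power of $\rho(t)$ converges in every $L_q$ with $q<\infty$. Thus $\int W(\rho(t))\to\int W(\rho_0)$, and $\Bb$, $\sqrt\rho\,\Bu$, $\sqrt\rho\,\Bv$ tend weakly in $L_2$ to their initial values. The two functionals differentiated in \eqref{E} and \eqref{BD} exceed their initial values by at most $Ct$ for $t\le1$, since this holds for the approximate solutions. Hence the convergence in $L_2$ is strong. By \eqref{v} the same is true of $\nabla\te$. This proves (2).

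\section{Proof of Theorem \ref{theo2}}\label{sec:p2}

Let $\ka_*=0$, and suppose that the maximal time $T=T_*$ is finite. Constants may now depend on $T$ and on the smooth data. We have $\om=1$, $\Ga=0$ and $\Si=\BS-P\BI$. Gronwall's inequality for \eqref{main}, started at $t=0$, gives
\begin{equation}\label{H1}
\sup_{t<T}X+\int_0^TZ_3\,dt\ls1,\qquad Z_3=\int\rho|\dot\Bu|^2 .
\end{equation}
The density is no longer smoothed, so its gradient has to be controlled along the flow. We use a second estimate of Hoff's type \cite{Ho95} and a logarithmic Gronwall argument.

{\bf Step 1. The acceleration.} Applying $f\mapsto\dot f+f\di\Bu$ to $\rho\dot u_i=\pa_j\Si_{ij}$ gives
\[
\rho\ddot u_i=\pa_j\big(\dot\Si_{ij}+\Si_{ij}\di\Bu-\Si_{il}\pa_lu_j\big).
\]
The matrix in parentheses equals $\mu\BD^\circ(\dot\Bu)+O(\mu\La^2)$. We test with $\dot\Bu$ and use Lemma \ref{lemm:w} (2), then \eqref{V2} with $q=4$ and \eqref{V1} with $j=2$. Since $\nabla\om=0$, we have $\|\mu^{-1}\nabla\BV_1\|_2^2\ls Z_3$. Hence
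\[
\dt Z_3+c\int\mu|\nabla\dot\Bu|^2\le C\int\mu\La^4\ls1+\int\mu^{-3}|\BS|^4\ls X(Z_3+X).
\]
By \eqref{H1}, both $\sqrt\rho\,\dot\Bu$ and $\sqrt\mu\,\nabla\dot\Bu$ belong to $L_2(0,T;L_2)$. Lemma \ref{lemm:w} (1) and H\"older's inequality give $\dot\Bu\in L_2(0,T;W_r^1)$ for all $r<2$. So $\dot\Bu\in L_2(0,T;L_q)$ for all $q<\infty$, and
\begin{equation}\label{acc}
B:=1+\|(1+\rho)\dot\Bu\|_4\in L_2(0,T).
\end{equation}

{\bf Step 2. The density gradient.} Put
\[
\ph=\rho^{-1/2},\qquad m=1+\|\ph\|_\infty,\qquad \Xi=e+\|\rho^{1/4}\nabla\ph\|_4 .
\]
By H\"older's inequality and Lemma \ref{lemm:w} (1),
\begin{equation}\label{L3}
\|\rho^s\nabla\te\|_3\ls\Xi\quad\text{for each $s\in\BR$},\qquad m\ls\Xi .
\end{equation}
From $\dot\ph=\frac12\ph\di\Bu$ and $\BD^\circ(\Bu)=\ph\BS$ we obtain
\begin{equation}\label{grad}
\big(|\nabla\ph|^2\big)^{\textstyle\cdot}=\ph\,\nabla\ph\cdot\nabla\di\Bu-\ph\,\BS\nabla\ph\cdot\nabla\ph .
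\end{equation}
Only the trace-free part of the strain appears in the last term. Lemma \ref{lemm:w} (2) and $\nabla\BS=\nabla\CR(\rho\dot\Bu+p\nabla\te)$ give
\begin{equation}\label{D2u}
\|\rho^{1/4}\nabla^2\Bu\|_4\ls\|\rho^{1/4}\nabla(\ph\BS)\|_4\ls(\|\BS\|_\infty+\|p\|_\infty)\Xi+B ,
\end{equation}
where we used $\ph\nabla\te=-2\nabla\ph$. Multiply \eqref{grad} by $\rho|\nabla\ph|^2$ and integrate. Since $\dt\int\rho f=\int\rho\dot f$, we deduce from \eqref{D2u} and $m\ls\Xi$ that
\begin{equation}\label{Xi}
\dt\log\Xi\le C\big(m\|\BS\|_\infty+m\|p\|_\infty+B\big)\qquad\text{for a.e. }t .
\end{equation}

{\bf Step 3. The logarithmic bound.} By \eqref{chap} and Proposition \ref{prop:ent},
\[
\CP:=1+\int(1+\ph)^{2k+1}|\nabla\te|^2\in L_1(0,T).
\]
We use the Brezis--Wainger inequality \cite{BW80} in the form
\[
\|f\|_\infty\ls(1+\|f\|_{H^1})\log^{1/2}(e+\|\nabla f\|_3).
\]
For $f=(1+\ph)^{k+1/2}$ it gives, in view of \eqref{L3},
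\begin{equation}\label{m}
m^{2k+1}\ls\CP\log\Xi .
\end{equation}
Since $\|p\|_\infty\ls m^{2k}$, this controls $m\|p\|_\infty$.

By \eqref{V}, $\BS=\BV_1+\BV_2$ with $\BV_1=\int\BS+\CR(\rho\dot\Bu)$ and $\BV_2=\CR\nabla P$. Sobolev's embedding gives $\|\BV_1\|_\infty\ls B$. Since $k\ge1/2$,
\[
m\|\BV_1\|_\infty\ls m^{2k+1}+B^2 .
\]
Again because $k\ge1/2$,
\[
\|\BV_2\|_{H^1}^2\ls\int p^2|\nabla\te|^2\ls\int(1+\ph)^{4k}|\nabla\te|^2\le m^{2k-1}\CP .
\]
Also $\|\nabla\BV_2\|_3\ls\Xi$ by \eqref{L3}. The Brezis--Wainger inequality and \eqref{m} therefore give
\[
m\|\BV_2\|_\infty\ls m^{k+1/2}(\CP\log\Xi)^{1/2}\ls\CP\log\Xi .
\]
Inserting these bounds into \eqref{Xi}, we find
\[
\dt\log\Xi\le C(\CP\log\Xi+B^2).
\]
Both $\CP$ and $B^2$ are integrable, so $\Xi$ is bounded on $[0,T)$.

By \eqref{L3}, $\te$ is bounded in $L_\infty$, and hence in $W_4^1$. It follows that $\|\BS\|_\infty\ls B$. Then \eqref{acc} and \eqref{D2u} give $\Bu\in L_2(0,T;W_\infty^1)$.

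{\bf Step 4. Higher derivatives.} The equations read
\[
\pa_t\te+\Bu\cdot\nabla\te=-\di\Bu,\qquad \pa_t\Bu-\ph\De\Bu=-\Bu\cdot\nabla\Bu-\BD^\circ(\Bu)\nabla\ph-\rho^{-1}p\nabla\te .
\]
Let $n\ge2$ and $E_n=1+\|\nabla^n\te\|_2^2+\|\nabla^n\Bu\|_2^2$. Apply $\nabla^n$ to the first equation and test with $\nabla^n\te$. Apply $\nabla^{n-1}$ to the second and test with $-\nabla^{n-1}\De\Bu$.

The commutators, and the derivatives of $\BD^\circ(\Bu)\nabla\ph$, are sums of products $\nabla^if\,\nabla^{j+1}\Bu$ with $i+j=n-1$ and $f\in\{\nabla\te,\nabla\ph\}$. By the Gagliardo--Nirenberg inequalities,
\[
\|\nabla^if\,\nabla^{j+1}\Bu\|_2\ls\|f\|_{H^{n-1}}\|\nabla\Bu\|_\infty+\|f\|_4\|\nabla\Bu\|_{W_4^{n-1}} .
\]
Here $\|f\|_4\ls1$, and $\|\nabla\Bu\|_{W_4^{n-1}}\le\varepsilon\|\nabla^{n+1}\Bu\|_2+C_\varepsilon E_n^{1/2}$. Since $\te$ is bounded, smooth functions of $\te$ have $H^n$ norm $O(E_n^{1/2})$. Finally, $\|\Bu\cdot\nabla\Bu\|_{H^{n-1}}\ls\|\Bu\|_{W_\infty^1}E_n^{1/2}$. Altogether,
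\[
\dt E_n+c\|\nabla^{n+1}\Bu\|_2^2\le C\big(1+\|\Bu\|_{W_\infty^1}^2\big)E_n .
\]
Thus every $E_n$ is bounded on $[0,T)$, which contradicts Lemma \ref{lemm:loc}. Hence $T_*=\infty$, and Theorem \ref{theo2} is proved.

\begin{thebibliography}{99}

\bibitem{AS22}
P.~Antonelli and S.~Spirito.
Global existence of weak solutions to the Navier--Stokes--Korteweg equations.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 39:171--200, 2022.

\bibitem{BD04}
D.~Bresch and B.~Desjardins.
Quelques mod\`eles diffusifs capillaires de type Korteweg.
{\em C. R. M\'ecanique}, 332:881--886, 2004.

\bibitem{BDL03}
D.~Bresch, B.~Desjardins, and C.-K. Lin.
On some compressible fluid models: Korteweg, lubrication, and shallow water systems.
{\em Comm. Partial Differential Equations}, 28:843--868, 2003.

\bibitem{BW80}
H.~Brezis and S.~Wainger.
A note on limiting cases of Sobolev embeddings and convolution inequalities.
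{\em Comm. Partial Differential Equations}, 5:773--789, 1980.

\bibitem{CF74}
R.~R. Coifman and C.~Fefferman.
Weighted norm inequalities for maximal functions and singular integrals.
{\em Studia Math.}, 51:241--250, 1974.

\bibitem{DGG98}
R.~Dal~Passo, H.~Garcke, and G.~Gr\"un.
On a fourth-order degenerate parabolic equation: global entropy estimates, existence, and qualitative behavior of solutions.
{\em SIAM J. Math. Anal.}, 29:321--342, 1998.

\bibitem{DD01}
R.~Danchin and B.~Desjardins.
Existence of solutions for compressible fluid models of Korteweg type.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 18:97--133, 2001.

\bibitem{DS85}
J.~E. Dunn and J.~Serrin.
On the thermomechanics of interstitial working.
{\em Arch. Rational Mech. Anal.}, 88:95--133, 1985.

\bibitem{GHMZ26}
Y.~Gu, X.~Huang, W.~Meng, and H.~Zhou.
Global-in-time strong solutions for the 2D and 3D generalized compressible Navier--Stokes--Korteweg system with arbitrarily large initial data.
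arXiv:2603.11762, 2026.

\bibitem{Ha08}
B.~Haspot.
Weak solution for compressible fluid models of Korteweg type.
arXiv:0803.1925, 2008.

\bibitem{Ha11}
B.~Haspot.
Existence of global weak solution for compressible fluid models of Korteweg type.
{\em J. Math. Fluid Mech.}, 13:223--249, 2011.

\bibitem{HL96}
H.~Hattori and D.~Li.
Global solutions of a high-dimensional system for Korteweg materials.
{\em J. Math. Anal. Appl.}, 198:84--97, 1996.

\bibitem{Ho95}
D.~Hoff.
Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data.
{\em J. Differential Equations}, 120:215--254, 1995.

\bibitem{HGL26}
X.~Huang, Y.~Gu, and M.~Lei.
Global strong solutions with large initial data for the Cauchy problem of the multi-dimensional compressible Navier--Stokes--Korteweg system.
arXiv:2602.10700, 2026.

\bibitem{HLZ26}
X.~Huang, M.~Lei, and H.~Zhou.
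On the Cauchy problem for the multi-dimensional compressible Navier--Stokes--Korteweg system: global strong solutions with arbitrarily large initial data.
arXiv:2604.23652, 2026.

\bibitem{HMZ26}
X.~Huang, W.~Meng, and X.~Zhang.
Global regularity of the multi-dimensional compressible Navier--Stokes--Korteweg system with large initial data.
arXiv:2602.00455, 2026.

\bibitem{Ko08}
M.~Kotschote.
Strong solutions for a compressible fluid model of Korteweg type.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 25:679--696, 2008.

\bibitem{LSU68}
O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva.
{\em Linear and Quasi-linear Equations of Parabolic Type}.
Amer. Math. Soc., Providence, 1968.

\bibitem{LXY98}
T.-P. Liu, Z.~Xin, and T.~Yang.
Vacuum states for compressible flow.
{\em Discrete Contin. Dynam. Systems}, 4:1--32, 1998.

\bibitem{MN80}
A.~Matsumura and T.~Nishida.
The initial value problem for the equations of motion of viscous and heat-conductive gases.
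{\em J. Math. Kyoto Univ.}, 20:67--104, 1980.

\bibitem{MW74}
B.~Muckenhoupt and R.~L. Wheeden.
Weighted norm inequalities for fractional integrals.
{\em Trans. Amer. Math. Soc.}, 192:261--274, 1974.

\bibitem{Sa17}
H.~Saito.
Compressible fluid model of Korteweg type with free boundary condition: model problem.
arXiv preprint, May 2017.

\bibitem{Ta11}
M.~E. Taylor.
{\em Partial Differential Equations III. Nonlinear Equations}.
Second edition, Springer, New York, 2011.

\bibitem{Tr67}
N.~S. Trudinger.
On imbeddings into Orlicz spaces and some applications.
{\em J. Math. Mech.}, 17:473--483, 1967.

\bibitem{VK95}
V.~A. Vaigant and A.~V. Kazhikhov.
On existence of global solutions to the two-dimensional Navier--Stokes equations for a compressible viscous fluid.
{\em Siberian Math. J.}, 36:1108--1141, 1995.

\bibitem{VH72}
A.~I. Vol'pert and S.~I. Hudjaev.
On the Cauchy problem for composite systems of nonlinear differential equations.
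{\em Math. USSR-Sb.}, 16:517--544, 1972.

\end{thebibliography}

\end{document}
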